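\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\title[Failure of the Harnack inequality]{On the failure of the Harnack inequality for elliptic equations that degenerate in a single direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study equations in non-divergence form whose coefficients are bounded, and are uniformly elliptic on a hyperplane containing the gradient of the solution. In every dimension $n\ge3$ we construct such an equation, with smooth coefficients, that has a bounded non-constant entire solution. Hence the Liouville theorem, the Harnack inequality and every interior modulus of continuity fail for this class. It follows that the weak Harnack inequality fails for the monotone, homogeneous and coercive operators of Bhattacharya and Marazzi. No such solution exists in the plane.

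\medskip
\noindent AMS classification: 35J70, 35J60, 35B53, 35B65\\
Keywords: Harnack inequality, Liouville theorem, degenerate elliptic, infinity-Laplacian
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

This work concerns the Harnack inequality for degenerate elliptic equations. Its starting point is \cite{BM}, where Bhattacharya and Marazzi develop an eigenvalue theory for operators $H(Du,D^2u)$ that are monotone, homogeneous and coercive (their conditions A, B and C). Coercivity is a form of ellipticity in the direction of the gradient. It provides radial barriers, and it is shared by the infinity-Laplacian and the Pucci operators. If the barriers are positive powers of the distance, then non-negative super-solutions satisfy a Harnack inequality, see \cite[Lemma 10.1]{BM}. The remaining case is left open in \cite{BM}. That case includes the Laplacian, so the most one can expect for super-solutions is a weak Harnack inequality, that is, a bound for some local $L^\ep$ norm in terms of the infimum.

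We show that no such inequality holds when $n\ge3$. In fact, the Harnack inequality fails for classical solutions, under a hypothesis that is much stronger than coercivity.

To be precise, let $o$ denote the origin, $B_r(x)$ the open ball of radius $r$ about $x$, and $B_r=B_r(o)$. Let $I$ be the identity matrix and $\lambda_1(X)$ the least eigenvalue of a symmetric matrix $X$. We consider classical solutions of
\begin{equation}\label{eq}
\tr\big(A(x)D^2u\big)=0,
\end{equation}
where $A(x)$ is symmetric and satisfies the following condition for some constant $\kappa_0>0$.

\head{Condition E (Ellipticity on a hyperplane containing the gradient):} At every point $x$ there is a unit vector $e$ such that
\begin{equation}\label{E}
\langle e,Du(x)\rangle=0\qquad\text{and}\qquad \kappa_0(I-e\otimes e)\le A(x)\le I.
\end{equation}

Thus ellipticity may be lost in only one direction, and this direction is tangent to the level set of $u$. In particular, $A\ge\kappa_0\,\nu\otimes\nu$, where $\nu=Du/|Du|$. The Hopf barriers, and with them the strong maximum principle, hold with constants that depend only on $n$ and $\kappa_0$.

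We now discuss some earlier work. If $A\ge\kappa_0I$, the Harnack inequality and the H\"older estimate are due to Krylov and Safonov \cite{KS}. Safonov \cite{Sa} showed that the H\"older exponent can be arbitrarily small when $n\ge3$. If $A=\nu\otimes\nu$, then (\ref{eq}) is the infinity-Laplace equation, and the Harnack inequality holds again, see \cite{LM,B}. The theory in \cite{KS} has been extended to equations that are uniformly elliptic only for large gradients, or for gradients outside a thin set, see \cite{IS,Mo,Ph}. These results require ellipticity in all directions wherever the equation is used. Bowman \cite{Bo} replaces uniform ellipticity by an integrability condition on $1/\lambda_1(A)$. He also gives counterexamples to the Harnack inequality, in which $A$ degenerates in $n-1$ directions.

Our main result shows that the Krylov--Safonov theorem does not survive the loss of a single tangential direction.

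\begin{thm}\label{main}
There is a constant $\kappa_0>0$ with the following property. For every $n\ge3$ there are a smooth positive definite matrix field $A$ on $\R^n$ and a bounded non-constant function $u\in C^\infty(\R^n)$ such that (\ref{eq}) and (\ref{E}) hold in $\R^n$.
\end{thm}

Note that $u$ also solves $\Delta_\infty u+|Du|^2\tr(B(x)D^2u)=0$ for some $0\le B(x)\le\kappa_0^{-1}I$. Rescaling $u$ yields the following, in which part (b) settles the question from \cite{BM}.

\begin{cor}\label{cor}
Let $n\ge3$ and $\delta>0$, and let $\kappa_0$ be as in Theorem \ref{main}.

(a) There are smooth $A$ and $u$ satisfying (\ref{eq}) and (\ref{E}) in $\R^n$, with
$$0<u<1,\qquad \inf_{B_\delta}u<\delta\qquad\text{and}\qquad\sup_{B_\delta}u>1-\delta.$$
Hence there is no Harnack inequality, and no interior modulus of continuity, that depends only on $n$ and $\kappa_0$.

(b) Let $K\ge n/\kappa_0$. The operator
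$$H(Dv,D^2v)=\Delta_\infty v+K|Dv|^2\lambda_1(D^2v)$$
is rotation invariant and satisfies conditions A, B and C of \cite{BM}. It has a smooth super-solution $v>0$ in $\R^n$ such that $\inf_{B_1}v<\delta$ and $|\{v\ge1/2\}\cap B_1|\ge|B_1|/2$.
\end{cor}

The restriction on the dimension is sharp. For completeness, we include the following result, whose proof is Serrin's planar argument, see \cite{Se} and \cite[Theorem 3.10]{GT}.

\begin{thm}\label{plane}
Let $n=2$, and let $u\in C^2(\overline{B_1})$, $u\ge0$, solve (\ref{eq}), where $0\le A\le I$ and $\langle ADu,Du\rangle\ge\kappa_0|Du|^2$. Then $u\ge c\,u(o)$ in $B_{1/2}$, with $c=c(\kappa_0)>0$. In particular, bounded entire solutions are constant.
\end{thm}

The constant $\kappa_0$ in Theorem \ref{main} is very small, and we do not determine how large it can be.

To prove Theorem \ref{main} we construct two positive super-solutions $v$ and $w$ in $\R^3$. Each is small at some point, while the sets $\{v\le1\}$ and $\{w\le1\}$ are disjoint. The construction alternates two operations. The first multiplies $|D^2v||D^2w|$ by an exponentially large factor at every point. It only costs a polynomial factor in the ellipticity ratio and in the length scale. The second restores the ellipticity ratio, except at points where it produces further exponential gains. Only the second operation uses the degenerate direction.

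Several of our devices are adapted from elsewhere. Corrugations go back to Nash \cite{N}. Superposed bumps are used to build super-solutions in \cite{ASS}. The cover of $\R^3$ by four families of disjoint cubes is standard in dimension theory. The layered construction in Section 5 is inspired by examples of singular elliptic measures, see \cite{MM}.

The work is laid out as follows. Section 2 contains notations and definitions, and Section 3 describes three basic perturbations. The rest is divided into two parts. Part I consists of Sections 4 and 5, which carry out the two operations. Part II consists of Sections 6--8. The super-solutions are built in Section 6, Theorem \ref{main} and Corollary \ref{cor} are proven in Section 7, and Theorem \ref{plane} in Section 8.

\section{Additional notations, definitions and calculations}

In Sections 2--6 we work with smooth functions in $\R^3$. We write $|X|$ for the operator norm, and set
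$$N_u=|D^2u|\qquad\text{and}\qquad|D^3u|=\max_{|\xi|=1}|D_\xi D^2u|.$$
A \emph{modification} of $u$ in an open set $U$ is a function $u+\phi$ with $\phi\in C_c^\infty(U)$ and $\phi\ge0$. We often use orthonormal coordinates $x=(y,z)\in\R^2\times\R$.

We fix a large integer $p$ and set
$$M=\exp(p),\qquad \kappa=1/M.$$
The letters $c$ and $C$ denote positive absolute constants that may change from line to line, also when they appear as exponents. \emph{They do not depend on $p$.} Only finitely many of them occur, and $p$ is chosen last. Thus we freely use inequalities such as $C\le p$ and $p^C\le M$.

For a unit vector $e$, a vector $q$ and a symmetric matrix $X$, define
$$F_e(X)=\min_{|\zeta|=1,\ \zeta\perp e}\tr\Big(\big[\zeta\otimes\zeta+\kappa(I-e\otimes e)\big]X\Big),\qquad F(q,X)=\min_{|e|=1,\ e\perp q}F_e(X).$$

\begin{lem}\label{F}
(a) $F(q,X)\le\lambda_1(X)+2\kappa|X|$. If $F(q,X)<0$ then $\lambda_1(X)\le F(q,X)/3$.

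(b) Let $m\ge0$. If $Y\le mI$ then $F_e(X+Y)\le F_e(X)+3m$, and if $Y\le-mI$ then $F_e(X+Y)\le F_e(X)-m$. The same holds for $F(q,\cdot)$. Also, $F_e(X+t\,e\otimes e)=F_e(X)$ for all $t\in\R$.

(c) If $q\ne0$ then $F(q',X)\le F(q,X)+12|X||q'-q|/|q|$.

(d) Let $m>0$ and $\omega\ge1$. If $F(q,X)\le-m$, $|X|\le\omega m$ and $Y\le(m/6)I$, then
$$F(q,X+Y)\le-\max\left\{\frac m2,\ \frac{|X+Y|}{4\omega}\right\}.$$
\end{lem}

\begin{proof}
The matrices $\zeta\otimes\zeta+\kappa(I-e\otimes e)$ are non-negative, annihilate $e$ and have trace in $[1,3]$. This gives (b) and the second claim in (a). For the first claim, let $\zeta$ be an eigenvector for $\lambda_1(X)$ and take $e$ orthogonal to $q$ and $\zeta$.

Part (c) is clear if $q'=0$. Otherwise there is a rotation $R$ taking $q/|q|$ to $q'/|q'|$ with $|R-I|\le2|q'-q|/|q|$. Since $F(q',X)=F(q,R^TXR)$, the claim follows from (b).

In (d), the bound $-m/2$ follows from (b), and it suffices if $|X+Y|\le2\omega m$. Otherwise, $X+Y\le2\omega mI$ forces $\lambda_1(X+Y)=-|X+Y|$, and we use (a).
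\end{proof}

Let $r>0$ and $\theta\ge1$, and suppose that $N_u(x)>0$ and $r|D^3u(x)|\le N_u(x)$. We call $u$ \emph{$(r,\theta)$-regular} at $x$ if, in addition,
$$F(q,D^2u(x))\le-N_u(x)/\theta\qquad\text{whenever }|q-Du(x)|\le rN_u(x).$$
We call $u$ \emph{$(r,\theta)$-elliptic} at $x$ if instead $\lambda_1(D^2u(x))\le-N_u(x)/\theta$. When $r=1/\theta$ we simply say \emph{$\theta$-regular} and \emph{$\theta$-elliptic}. We call $u$ \emph{strict} if at each point it is $(r,\theta)$-regular for some $r$ and $\theta$.

These properties persist if $r$ is decreased or $\theta$ is increased. They are invariant under rigid motions and under multiplication of $u$ by a positive constant, and a dilation only rescales $r$. By Lemma \ref{F}(a), an $(r,\theta)$-regular function is $(r,3\theta)$-elliptic, and
\begin{equation}\label{ellreg}
\text{an $(r,\theta)$-elliptic function is $(r,2\theta)$-regular if }\theta\le M/4.
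\end{equation}
If $\kappa$ is replaced by $0$, then $F$ becomes $\lambda_1$ and ``regular'' becomes ``elliptic''. For this reason Lemmas \ref{add}, \ref{crease} and \ref{prism} below also hold with ``elliptic'' in place of ``regular''.

For $0<\eta<1$, we call $u$ \emph{$\eta$-concave} at $x$ if $N_u>0$ and $D^2u\le\eta N_uI$ at $x$. In this case $\lambda_1(D^2u)=-N_u$.

If $r|D^3u|\le N_u$ on the segment joining $x$ to $x'$, then Gronwall's inequality gives
\begin{equation}\label{slow}
|D^2u(x')-D^2u(x)|\le\big(\exp(|x-x'|/r)-1\big)N_u(x).
\end{equation}

The next lemma shows that adding an almost concave function, however large its Hessian, increases $\theta$ by a bounded factor only.

\begin{lem}\label{add}
Let $u$ be $(r,\omega)$-regular at $x$ and let $\Lambda\ge1$. Suppose that, at $x$,
$$D^2\phi\le\frac{N_u}{6\omega}I,\qquad|D\phi|\le\frac{rN_u}2,\qquad|D^2\phi|+r|D^3\phi|\le\Lambda N_u.$$
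Then $u+\phi$ is $(r/(12\omega\Lambda),4\omega)$-regular at $x$, and $N_{u+\phi}(x)\ge N_u(x)/(6\omega)$.
\end{lem}

\begin{proof}
For $|q-Du|\le rN_u$, apply Lemma \ref{F}(d) with $m=N_u/\omega$. This gives the required bound for $F$, and also the lower bound for $N_{u+\phi}$. With $r'=r/(12\omega\Lambda)$, we have $r'N_{u+\phi}+|D\phi|\le rN_u$ and $r'|D^3(u+\phi)|\le N_u/(6\omega)$. The claim follows.
\end{proof}

Finally, for $0<\delta<h/2$, let $\gamma=\gamma_{h,\delta}$ be the mollification at scale $\delta$ of the $h$-periodic function that equals $z(h-z)/2$ on $[0,h]$. Then
\begin{equation}\label{gamma}
\begin{gathered}
\gamma''(z)=-1\quad\text{if }\dist(z,h\Z)\ge\delta,\\
0\le\gamma\le h^2,\qquad|\gamma'|\le h,\qquad|\gamma''|\le Ch/\delta,\qquad|\gamma'''|\le Ch/\delta^2.
\end{gathered}
\end{equation}

\section{Three basic perturbations}

The first perturbation makes a function almost concave near some given planes.

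\begin{lem}[Creases]\label{crease}
Let $\theta\ge p$, and let $u$ be $(r,\theta)$-regular within distance $r$ of a bounded set $S$. Consider a family of planes, at most nine of which meet any ball of radius $r$. There is a smooth $\phi\ge0$, supported within distance $r$ of $S$, such that $D^2\phi=-P+E$ with $P\ge0$, and
$$|E|\le\frac{N_u}{6\theta},\qquad|D\phi|\le\frac{rN_u}2,\qquad|D^2\phi|+r|D^3\phi|\le\theta^7N_u.$$
Moreover, $|P|\ge\theta N_u$ at the points of $S$ within distance $r\theta^{-4}$ of the planes. If there is only one plane, with normal $e$, then $P$ is a multiple of $e\otimes e$.
\end{lem}

\begin{proof}
Let $\{x_i\}$ be a maximal $r/2$-separated subset of $S$. Take cut-off functions $\chi_i\in C_c^\infty(B_r(x_i))$ that equal $1$ on $B_{r/2}(x_i)$, with $|D^j\chi_i|\le Cr^{-j}$. Let $d_\Pi$ be the signed distance to a plane $\Pi$, and let $g(t)=(\theta^{-8}r^2+t^2)^{1/2}$. Set
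$$\phi=\theta^{-2}r\sum_i\ \sum_{\Pi\cap B_r(x_i)\ne\emptyset}N_u(x_i)\,\chi_i\,\big(3r-g(d_\Pi)\big),$$
and let $-P$ collect the terms of $D^2\phi$ that contain $g''$. At each point there are at most $C$ non-zero terms, and in each of them $N_u(x_i)$ is comparable to $N_u$, by (\ref{slow}). We have $|g'|\le1$, $0\le g''\le\theta^4/r$ and $|g'''|\le C\theta^8/r^2$. Also, $g''(t)\ge\theta^4/(3r)$ for $|t|\le r\theta^{-4}$. All the estimates follow.
\end{proof}

We call $\phi$ an \emph{$(r,\theta)$-crease}. Lemma \ref{add} applies to it, with $\Lambda=\theta^7$, whenever $\omega\le\theta$. At the points of $S$ within distance $r\theta^{-4}$ of the planes,
\begin{equation}\label{near}
u+\phi\ \text{ is $(3/\theta)$-concave},\qquad N_{u+\phi}\ge\theta N_u/2,\qquad r\theta^{-7}|D^3(u+\phi)|\le N_{u+\phi}.
\end{equation}

Next, a \emph{block} is a bounded set $D=\{a_1>0,\dots,a_k>0\}$, where $k\le7$ and the $a_i$ are affine functions. Its \emph{core} is the set $\{a_1\ge1,\dots,a_k\ge1\}$. The following lemma is the source of the exponential gain.

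\begin{lem}[Bumps]\label{bump}
Consider finitely many blocks of diameter at most $5s$, no three of which have a common point. Suppose that $N_u>0$ and $s|D^3u|\le N_u$ in the blocks. There is a smooth $u'\ge u$, with $u'-u$ vanishing to infinite order outside the blocks, that has the following property.

Let $x$ lie in a block and let $p\le\Lambda_0\le\Lambda$. Suppose that $u$ is $\Lambda_0^{-13}$-concave at $x$, that $D_{\xi\xi}u(x)\le-N_u(x)/2$ for a unit vector $\xi$, and that
$$s|Da_i|\le\Lambda\quad\text{and}\quad s|D_\xi a_i|\le\Lambda_0$$
for the blocks containing $x$. Then $u'$ is $(s\Lambda^{-22},\Lambda^{22})$-elliptic at $x$, and $N_{u'}(x)\ge\Lambda^{-22}N_u(x)$. If $x$ lies in a core then $N_{u'}(x)\ge\Lambda^{-22}MN_u(x)$.
\end{lem}

If $\Lambda_0=\Lambda$, an eigenvector for $\lambda_1(D^2u(x))$ can always serve as $\xi$.

\begin{proof}
For each non-empty block $D$ pick $x_D\in D$. In $D$, set
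$$\ell_D=-\frac{|x-x_D|^2}{s^2}-\sum_i\frac1{a_i},\qquad\mu_D=M\exp(\ell_D),$$
and extend $\mu_D$ by zero. Define $u'=u+s^2\sum_DN_u(x_D)\mu_D$.

Fix $x$ as in the statement, normalize $N_u(x)=1$, and put $\mu=\sum_D\mu_D(x)$. If $x\in D$ then $c\le N_u(x_D)\le C$, by (\ref{slow}). For $1\le j\le3$ we have $s^j|D^j\ell_D|\le C\Lambda^j(1+|\ell_D|)^{j+1}$. The same holds with $\Lambda_0$ in place of $\Lambda$ for derivatives in the direction $\xi$. Since $|\ell_D|=p-\log\mu_D$, we have $\mu_D(1+|\ell_D|)^{2j}\le Cp^{2j}(\mu_D+\sqrt{\mu_D})$. Therefore, at $x$,
$$N_{u'}+s|D^3u'|\le C\Lambda^9(1+\mu),\qquad D_{\xi\xi}u'\le-\tfrac12+C\Lambda_0^6(\mu+\sqrt\mu).$$
If $\mu\le c\Lambda_0^{-12}$, with $c$ small, then $D_{\xi\xi}u'\le-1/4$. Otherwise, choose a unit vector $\zeta$ orthogonal to $D\ell_D(x)$ for each of the at most two blocks that contain $x$. Since $D^2\ell_D\le-2s^{-2}I$,
$$D_{\zeta\zeta}u'\le\Lambda_0^{-13}-c\mu\le-c\mu/2.$$
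In both cases $\lambda_1(D^2u')\le-c\Lambda^{-12}(1+\mu)$. As $\mu\ge cM$ in a core, the lemma follows.
\end{proof}

We combine the two lemmas to obtain a gain near a plane, outside arbitrarily thin columns.

\begin{lem}[Prisms]\label{prism}
Let $\theta\ge p^{14}$, $0<s\le r\theta^{-7}$ and $0<\ep\le1/p$. Let $S$ be a bounded subset of $\{z=0\}$, and let $T$ be the set of points within distance $3s$ of $S$. Suppose that $u$ is $(r,\theta)$-regular in the $2r$-neighborhood of $S$. There is a modification $u'$ of $u$ in this neighborhood such that

(i) outside $T$, $u'-u$ coincides with an $(r,\theta)$-crease;

(ii) in $T$, $u'$ is $(s\ep^{44},\ep^{-44})$-elliptic and $N_{u'}\ge\ep^{44}N_u$;

(iii) $N_{u'}\ge\ep^{44}MN_u$ at $(y,z)$ if $(y,0)\in S$, $|z|\le s$ and $\dist(y,s\Z^2)\ge\ep s$.
\end{lem}

\begin{proof}
Apply Lemma \ref{crease} to the set $T$ and the plane $\{z=0\}$, and let $u_1=u+\phi$. In $T$, (\ref{near}) holds and $D_{zz}u_1\le-N_{u_1}/2$.

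Consider two families of rectangles in $\R^2$. The first consists of the integer translates of $(0,1)^2$. The second consists of the integer translates of $(\ep/4,1-\ep/4)\times(-\ep/5,\ep/5)$ and of its reflection in the diagonal. Each family is disjoint. If every side is moved inward by $\ep/10$, the resulting closed rectangles still cover $\{\dist(y,\Z^2)\ge\ep\}$.

Dilate the rectangles by $s$ and multiply them by $(-2s,2s)$. This gives blocks whose cores are the products of the smaller rectangles with $[-s,s]$. Keep those blocks whose cores meet $S$; their closures lie in the interior of $T$. Now apply Lemma \ref{bump} to $u_1$, with $\xi$ along the $z$-axis, $\Lambda_0=p$ and $\Lambda=\ep^{-2}$.
\end{proof}

\bigskip
\centerline{PART I}

\section{An exponential gain at a polynomial cost}

The result of this section involves only uniformly elliptic inequalities. Its point is that the gain occurs everywhere in $B_1$.

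\begin{thm}\label{gain}
Let $\theta\ge p$, and let $v$ and $w$ be $\theta$-elliptic in $B_2$. There are modifications $v'$ and $w'$ in $B_2$ that are $\theta^C$-elliptic in $B_2$ and satisfy
$$N_{v'}N_{w'}\ge\theta^{-C}N_vN_w\ \text{ in }B_2,\qquad N_{v'}N_{w'}\ge\theta^{-C}MN_vN_w\ \text{ in }B_1.$$
\end{thm}

\begin{proof}
Set
$$\tau=p^{-177},\qquad\theta_1=\theta\tau^{-31},\qquad r=\theta^{-3},\qquad s=r\theta_1^{-8},\qquad h=100s.$$
Each of the four steps below keeps both functions $\theta^C$-elliptic, and divides the norms of their Hessians by at most $\theta^C$. It is therefore enough that each point of $B_1$ receives a factor $\theta^{-C}M$ in one of the steps.

\head{Step 1:} We make both functions almost concave, outside well separated thin plates.

Take a grid of closed cubes $Q$ of side $r$, and keep those that meet $B_{3/2}$. Add $(r,\theta_1)$-creases along the grid planes to $v$ and to $w$, with $S$ the union of these cubes. Let $Q'$ be the set of points of $Q$ at distance more than $r\theta_1^{-4}$ from $\partial Q$. Let $\chi$ be a cut-off function supported in the interior of $Q$, with $\chi=1$ on $Q'$ and $|D^j\chi|\le Cs^{-j}$.

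We work in one cube $Q$, and normalize so that the original functions have $N_v=N_w=1$ at its center. By (\ref{slow}), there are unit vectors $\zeta,\zeta'$ such that $D_{\zeta\zeta}v$ and $D_{\zeta'\zeta'}w$ are at most $-1/(2\theta)$ in $Q$. Choose coordinates whose $z$-axis is orthogonal to $\zeta$ and $\zeta'$. With $\gamma=\gamma_{h,\tau s}$, add $\tau^{-14}\chi\gamma(z)$ to the first function and $\tau^{-14}\chi\gamma(z+h/2)$ to the second. Do this in every cube, and call the results $v_1$ and $w_1$. Both $D_{\zeta\zeta}v_1$ and $D_{\zeta'\zeta'}w_1$ are at most $-1/(4\theta)$ in $Q'$.

The non-empty sets $\{x\in Q':|z-z_0|\le\tau s\}$ are called \emph{$v$-plates} if $z_0\in h\Z$, and \emph{$w$-plates} if $z_0\in h\Z+h/2$. Any two plates, in the same cube or not, are at least $49s$ apart. By (\ref{gamma}), the following bounds hold in $Q'$ off the $v$-plates, and in $Q\setminus Q'$, respectively:
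\begin{align*}
&D^2v_1\le CI,&&N_{v_1}\ge\tau^{-14}/2,&&s|D^3v_1|\le1;\\
&D^2v_1\le C\tau^{-15}I,&&N_{v_1}\ge\theta_1/4,&&s|D^3v_1|\le C\tau^{-16}.
\end{align*}
Thus, in the cubes and off the $v$-plates, $v_1$ is $\tau^{13}$-concave and $s|D^3v_1|\le N_{v_1}$. The same holds for $w_1$ off the $w$-plates.

\head{Step 2:} We obtain the gain away from the plates.

For $i=0,1,2,3$, consider the family of disjoint cubes
$$s\Big((0,1)^3+k+\tfrac i4(1,1,1)\Big),\qquad k\in\Z^3.$$
Regard these as blocks whose cores are the concentric cubes of side $4s/5$. Each coordinate of a point can keep it out of the cores of at most one family. Hence the cores cover $\R^3$. Keep the blocks whose cores meet $B_1$, and assign two families to $v$ and two to $w$.

A block assigned to $v$ meets at most one $v$-plate. If it does, replace it by the two blocks obtained by adding one of the conditions $\pm(z-z_0)/(\tau s)-1>0$. Treat the blocks of $w$ and the $w$-plates in the same way. Now apply Lemma \ref{bump} to $v_1$ and to $w_1$, with $\Lambda_0=\Lambda=1/\tau$, and call the results $v_2$ and $w_2$.

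For a plate with middle plane $\{z=z_0\}$, let $S$ be the set of points of this plane within distance $3s$ of the plate. Put $s'=2\tau s$. Every point of $B_1$ that is not in a core lies in one of the layers
\begin{equation}\label{layer}
\{(y,z):(y,z_0)\in S,\ |z-z_0|\le s'\}.
\end{equation}
We treat the layer of a $v$-plate; for a $w$-plate the roles of the functions are exchanged. All further changes occur within distance $5s$ of the plate, so that different plates do not interact.

\head{Step 3:} We obtain the gain in (\ref{layer}), outside thin columns.

The blocks of $w$ that come within distance $10s$ of the $v$-plate have not been cut. There we may use Lemma \ref{bump} with $\Lambda_0=\Lambda=p$, so $w_2$ is $(sp^{-22},p^{22})$-elliptic in this region. Since $s'\le sp^{-22}(p^{22})^{-7}$, Lemma \ref{prism} applies to $w_2$, with $s'$ in place of $s$ and with any $\ep\le1/p$. The points of (\ref{layer}) that do not receive the factor $\ep^{44}M$ lie in the columns
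$$\{|y-y_0|<\ep s',\ |z-z_0|\le s'\},\qquad y_0\in s'\Z^2.$$

\head{Step 4:} We choose $\ep$ and treat the columns.

The function $v_2$ does not depend on $\ep$. It is $(\rho,1/\rho)$-elliptic for some $\rho=\theta^{-C}\le s'$. Add to it a $(\rho,1/\rho)$-crease along the planes $y_1\in s'\Z$, using the $4s$-neighborhood of the plate as the set in Lemma \ref{crease}. By (\ref{near}), the result $v_3$ is $3\rho$-concave, with $\rho^8|D^3v_3|\le N_{v_3}$, at the points of this set within distance $\rho^5$ of the planes.

Take $\ep=\rho^8/(4s')$, so that $\theta^{-C}\le\ep\le1/p$. Along the axis of each column that meets (\ref{layer}), place a chain of open cubes of side $\rho^8$ whose centers are $\rho^8/2$ apart. No three of these cubes meet, and their cores, defined as in Step 2, cover the column. Applying Lemma \ref{bump} to $v_3$, with $\rho^8$ in place of $s$ and $\Lambda_0=\Lambda=p$, completes the proof.
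\end{proof}

\section{Restoring the ellipticity}

By Lemma \ref{F}(b), $F_e$ does not see a corrugation in the direction $e$. Such a corrugation gives $D^2v$ a dominant negative eigenvalue, except in thin valleys. Near each valley we apply Lemma \ref{prism} to $w$ at many successive scales. A point that misses most of the resulting gains must lie in the thin columns at most scales. We will arrange that, at such points, $v$ becomes concave enough within the valley to compensate for its convexity across the valley.

We fix the following notation. Let $\ep=p^{-10}$ and $L=p^{4000}$. Given $h>0$ and $\theta=p^b$, where $b\ge14$ is an integer, set
$$J=4b,\qquad r_j=h\theta^{-8}L^{-j},\quad0\le j\le J.$$
A level $j\in\{0,\dots,J-1\}$ is \emph{active} at $x=(y,z)$ if $\dist(z,h\Z)\le r_j$. Define
\begin{equation}\label{t}
t(x)=\#\{j\text{ active at }x:\ \dist(y,r_j\Z^2)\ge\ep r_j\}.
\end{equation}
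Note that $p^{t}\le p^J=\theta^4$ and $r_J\ge h\theta^{-C}$.

\begin{lem}\label{model}
Let $e$ be the unit vector along the $z$-axis, and let $q\perp e$. Suppose that $|X|=1$ and $F_e(X)\le-1/\theta$. There is a smooth $\beta\ge0$ on $\R^3$, with $h^{j-2}|D^j\beta|\le\theta^C$ for $0\le j\le3$, such that $Y=X+D^2\beta$ satisfies
$$F(q,Y)\le-\max\big\{\theta^{-2},\ p^{-C(1+t)}|Y|\big\}\quad\text{in }\R^3.$$
\end{lem}

\begin{proof}
Set $\sigma=p^{-9}$ and $R=p^{11}L^4$. Let $\chi\in C_c^\infty(B_{1/2})$ be a fixed cut-off function that equals $1$ on $B_{1/4}$. For a small absolute constant $c_0$, the function $g=c_0\chi\,(1-\sqrt{\sigma^2+|x|^2})$ is non-negative and satisfies
$$D^2g\le I/12,\qquad|D^2g|+\sigma|D^3g|\le Cp^9,\qquad\text{and}\quad D^2g\le-cp^9I\ \text{ in }B_\sigma.$$

\head{Step 1:} We construct $0=\beta_0\le\beta_1\le\dots\le\beta_J$ such that
\begin{equation}\label{ind}
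\mu_j:=-F_e(X+D^2\beta_j)>0\qquad\text{and}\qquad r_j|D^3\beta_j|\le\mu_j/100.
\end{equation}
Suppose that $\beta_j$ is given. We change it in the disjoint balls $B_{r_j/2}(a)$, $a\in r_j\Z^2\times h\Z$. Fix $a$ and put $\mu=\mu_j(a)$. By (\ref{ind}) and Lemma \ref{F}(b), in this ball we have $\mu/2\le\mu_j\le2\mu$ and $|D^2\beta_j-D^2\beta_j(a)|\le\mu$. We add
$$\mu r_j^2\,g\big((x-a)/r_j\big).$$
After this, $-F_e$ is at least $\mu_j/2$ everywhere, and at least $cp^9\mu$ in $B_{\sigma r_j}(a)$.

If $1+|D^2\beta_j(a)|\le p^8\mu$, then the sum of $X$ and the new Hessian is at most $-cp^9\mu I$ in $B_{\sigma r_j}(a)$. In this case we also add $p^9\mu(\sigma r_j)^2m$, where
$$m(x)=R\exp\left(-\frac1{1-|x-a|^2/(\sigma r_j)^2}\right)\ \text{ in }B_{\sigma r_j}(a),\qquad m=0\ \text{ elsewhere}.$$
This defines $\beta_{j+1}$. Since $R\le M$, the calculation in Lemma \ref{bump} shows that, where $m>0$,
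$$1+|D^2\beta_{j+1}|+\sigma r_j|D^3\beta_{j+1}|\le Cp^{15}\mu(1+m).$$
The function $m$ is log-concave. Taking $\zeta$ orthogonal to $e$ and $Dm$ in the definition of $F_e$, and using $\kappa\le p^{-7}$, we get $\mu_{j+1}\ge cp^9\mu(1+m)$ there.

In all cases $r_j|D^3\beta_{j+1}|\le Cp^{18}\mu_{j+1}$, so that (\ref{ind}) continues to hold. Moreover, $\mu_j/2\le\mu_{j+1}\le p^C\mu_j$. It follows that $\mu_J\ge\theta^{-1}2^{-J}\ge\theta^{-2}$, and that $h^{j-2}|D^j\beta_J|\le\theta^C$ for $0\le j\le3$.

\head{Step 2:} We follow the construction at a fixed point $x$.

Call the level $j$ \emph{central} if $|x-a|\le\sigma r_j/2$ for some $a\in r_j\Z^2\times h\Z$. Let $\omega_j$ denote either of the two sequences
$$|D^2\beta_j(x)|/\mu_j(x)\qquad\text{and}\qquad\big(1+|D^2\beta_j(x)|\big)/\mu_j(x).$$
By Step 1, we always have $\omega_{j+1}\le2\omega_j+Cp^9$. At a central level, $\omega_{j+1}\le\max\{\omega_j/p,\ p^7\}$. Let $n_j$ be the least non-negative integer such that $\omega_j\le p^{7+n_j}$. Then
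\begin{equation}\label{count}
n_{j+1}\le n_j+3\ \text{ at every level},\qquad n_{j+1}\le\max\{n_j-1,0\}\ \text{ at a central level},
\end{equation}
and nothing changes at an inactive level. For the first sequence, $n_0=0$. For the second, $n_0\le b$. Also, if a level $j$ is central and the second sequence has $n_j=0$, then the term $m$ is present, and $\mu_{j+1}(x)\ge R\mu_j(x)$.

\head{Step 3:} Define $\beta=\beta_J+10\gamma_{h,r_J}(z)$. The bounds on $\beta$ follow from (\ref{gamma}). By Lemma \ref{F}(b),
$$F(q,Y)\le F_e(Y)=-\mu_J\le-\theta^{-2}.$$
It remains to compare $F(q,Y)$ with $|Y|$. A level $j$ is central if $\dist(y,r_j\Z^2)<\ep r_j$ and $\dist(z,h\Z)\le r_{j+1}$. Hence at most $t+1$ active levels are not central, and (\ref{count}) gives
\begin{equation}\label{betaJ}
|D^2\beta_J|\le p^{10+3t}\mu_J.
\end{equation}

\emph{Case (a): $\dist(z,h\Z)\ge r_J$.} Here $Y=X+D^2\beta_J-10\,e\otimes e$. If $|D^2\beta_J|\le1$, then $\lambda_1(Y)=-|Y|$ and $F(q,Y)\le-|Y|/2$. Otherwise $|Y|\le12|D^2\beta_J|$, and we use (\ref{betaJ}).

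\emph{Case (b): $t>b/2$.} Then $|Y|/\mu_J\le\theta^C\le p^{2Ct}$.

\emph{Case (c): $\dist(z,h\Z)<r_J$ and $t\le b/2$.} Now at most $t$ of the $4b$ levels are not central. By (\ref{count}), applied to the second sequence, at most $b+3t$ central levels have $n_j>0$. Thus at least $3b-4t\ge b$ levels multiply $\mu_j$ by $R$ or more, and
$$\mu_J\ge\theta^{-2}R^b=\theta^9L^J\ge10|\gamma_{h,r_J}''|+1.$$
Together with (\ref{betaJ}), this gives $|Y|\le p^{11+3t}\mu_J$.
\end{proof}

To pass from a constant vector $q$ to the actual gradient, we need to stay away from critical points. The next lemma confines them to a region where no corrugation is needed.

\begin{lem}\label{critical}
Let $\theta\ge p$ and let $v$ be $\theta$-regular in $B_2$. There is a modification $v'$ in $B_2$, with $N_{v'}\ge\theta^{-C}N_v$, such that

(i) if $v$ is $(1/\theta,\omega)$-regular at $x$, where $1\le\omega\le\theta$, then $v'$ is $(\theta^{-C},16\omega)$-regular at $x$;

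(ii) at each point of $B_{3/2}$, either $\lambda_1(D^2v')=-N_{v'}$ or $|Dv'|\ge\theta^{-C}N_{v'}$.
\end{lem}

\begin{proof}
Take the cubes $Q$ of a grid of side $r=\theta^{-3}$ that meet $B_{3/2}$. Let $v_1$ be the sum of $v$ and an $(r,\theta)$-crease along the grid planes, with $S$ the union of the cubes. Fix $Q$, normalize $N_v=1$ at its center, and let $Q'$ be the set of points of $Q$ at distance more than $r\theta^{-4}$ from $\partial Q$. By (\ref{slow}), there is a unit vector $\zeta$ such that $D_{\zeta\zeta}v\le-N_v/(4\theta)$ in the doubled cube $2Q$. Hence $D_{\zeta\zeta}v_1\le-c/\theta$ in $2Q$.

Let $\chi$ be a cut-off function supported in the interior of $Q$ and equal to $1$ on $Q'$. Choose $T=\theta^C\ge\theta^{20}$ so that it bounds $|D^2v_1|$, $|D^3v_1|$ and $|D^j\chi|$, $j\le3$, in $2Q$. Let $f$ be the mollification of $D_\zeta v_1$ at scale $T^{-9}$. In $Q$,
$$|f-D_\zeta v_1|\le T^{-8},\qquad D_\zeta f\le-1/T,\qquad|Df|,\ |D^2f|\le T,\qquad|D^3f|\le CT^{10}.$$
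With $g(t)=(T^{-14}+t^2)^{1/2}$, define $v'=v_1+\phi$ in $Q$, where
$$\phi=T^{-3}\chi\,\big(\max_Qg(f)-g(f)\big).$$
Then $|D\phi|\le C/T$, $|D^3\phi|\le T^C$, and
$$D^2\phi=-T^{-3}\chi\,g''(f)\,Df\otimes Df+O(1/T).$$
Two applications of Lemma \ref{add} give (i) and the lower bound for $N_{v'}$.

To prove (ii), observe that $D^2v'\le CI$ in $Q$. In $Q\setminus Q'$ the crease gives $\lambda_1(D^2v')\le-c\theta$. At points of $Q'$ where $|f|\le T^{-7}$, we have $D_{\zeta\zeta}v'\le-cT^2$. In both cases $\lambda_1(D^2v')=-N_{v'}$. At the remaining points of $Q'$, the derivative $D_\zeta\phi=-T^{-3}g'(f)D_\zeta f$ has the sign of $f$. Hence $|D_\zeta v'|\ge T^{-7}-T^{-8}$, while $N_{v'}\le T^C$.
\end{proof}

\begin{thm}\label{reset}
Let $\theta\ge p$, and let $v$ and $w$ be $\theta$-regular in $B_2$. There are modifications $v'$ and $w'$ in $B_2$, and a function $t:B_2\to\{0,1,2,\dots\}$ with $p^t\le\theta^C$, such that

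(i) $N_{v'}N_{w'}\ge\theta^{-C}M^tN_vN_w$ in $B_2$;

(ii) if $v$ is $(1/\theta,\omega)$-regular at $x\in B_2$, where $1\le\omega\le\theta$, then $v'$ is $(\theta^{-C},p^{C(1+t(x))}\omega)$-regular at $x$, and the same holds for $w$ and $w'$;

(iii) $v'$ is $(\theta^{-C},p^{C(1+t)})$-regular in $B_1$.
\end{thm}

\begin{proof}
We first apply Lemma \ref{critical} to $v$, and replace $\theta$ by a suitable power of $p$ that is at most $\theta^C$. Thus we may assume that $\theta=p^b$ with $b\ge14$, and that at each point of $B_{3/2}$ either $\lambda_1(D^2v)=-N_v$ or $|Dv|\ge N_v/\theta$.

\head{Step 1:} We construct $v'$.

Fix an absolute constant $a\ge3$ such that the bound for $\beta$ in Lemma \ref{model} is at most $\theta^{a-3}$. Let $s=\theta^{-k}$, where $k$ is a large absolute constant to be chosen after $a$. Take the cubes $Q$ of a grid of side $s$ that meet $B_1$. Let $\phi$ be an $(s,\theta^a)$-crease for $v$ along the grid planes, with $S$ the union of the cubes. Let $Q'$ be the set of points of $Q$ at distance more than $s\theta^{-4a}$ from $\partial Q$, and put $h=s\theta^{-4a}/10$.

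Outside the cubes we take $v'=v+\phi$, $w'=w$ and $t=0$, and Lemma \ref{add} applies. We do the same in every cube whose center satisfies $\lambda_1(D^2v)=-N_v$. In such a cube $v$ is $(s,4)$-regular, by (\ref{slow}) and (\ref{ellreg}), and so $v'$ is $(\theta^{-C},16)$-regular.

Let $Q$ be any other cube. At its center, normalize $N_v=1$ and write $q_0=Dv$ and $X=D^2v$. Then $|q_0|\ge1/\theta$, and there is a unit vector $e\perp q_0$ with $F_e(X)\le-1/\theta$. Choose coordinates with the $z$-axis along $e$, and let $\beta$ be given by Lemma \ref{model}. Let $\chi$ be a cut-off function supported in the interior of $Q$, with $\chi=1$ on $Q'$ and $|D^j\chi|\le Ch^{-j}$. Set
$$v'=v+\phi+\chi\beta\quad\text{in }Q.$$
Define $t$ by (\ref{t}) in $Q'$, and put $t=0$ in $Q\setminus Q'$. With $C$ independent of $k$, we have
\begin{equation}\label{crude}
N_{v'}+s|D^3v'|\le\theta^C\qquad\text{and}\qquad|Dv'-q_0|\le s\theta^C\quad\text{in }Q.
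\end{equation}

In $Q\setminus Q'$ we have $D^2v'=-P+O(\theta^{a-3})$, where $P\ge0$ and $|P|\ge\theta^a/2$. Hence $\lambda_1(D^2v')=-N_{v'}\le-1$, and $v'$ is $(s\theta^{-C},2)$-regular there.

In $Q'$, let $Y=X+D^2\beta$, and let $\omega_0=p^{C(1+t)}\le\theta^C$ be the factor in Lemma \ref{model}. If $k\ge4$ then
$$D^2v'-Y\le C(s\theta+\theta^{-a})I\le(\theta^{-2}/6)I.$$
Lemma \ref{F}(d), with $m=-F(q_0,Y)$, gives
$$F(q_0,D^2v')\le-\max\{\theta^{-2}/2,\ N_{v'}/(4\omega_0)\}.$$
In particular $N_{v'}\ge\theta^{-2}/6$. Let $|q-Dv'|\le sN_{v'}$. By (\ref{crude}) and Lemma \ref{F}(c), replacing $q_0$ by $q$ increases $F$ by at most $s\theta^CN_{v'}$, with $C$ independent of $k$. We fix $k$ so large that this is at most $N_{v'}/(8\omega_0)$. Then $v'$ is $(\theta^{-C},8\omega_0)$-regular in $Q'$.

This proves (iii), and (ii) for $v$. It also shows that $N_{v'}\ge\theta^{-C}N_v$ in $B_2$.

\head{Step 2:} We construct $w'$ in the same cube $Q$.

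For each $z_0\in h\Z$, let $S$ be the set of points of the plane $\{z=z_0\}$ within distance $h$ of $Q'$. We apply Lemma \ref{prism} to $w$ and this set $S$ a total of $J$ times, with $\ep=p^{-10}$ and with $r_0,\dots,r_{J-1}$ successively in place of $s$. Let $T_j$ be the set of points within distance $3r_j$ of $S$.

At level $0$ we use the parameters $(h/10,\theta)$. The changes for different planes then have disjoint supports inside $Q$. After level $j$, the function is $(r_j\ep^{44},\ep^{-44})$-elliptic in $T_j$. Since $L\ge\ep^{-352}$, level $j+1$ can be carried out with these parameters, using the elliptic version of the lemma. It changes the function only inside $T_j$.

Let $w'$ be the final function. Outside the sets $T_0$ it differs from $w$ by a single crease. A point of $T_0$ is affected by at most one crease after the last level $j$ at which it belongs to $T_j$. Thus $w'$ is $(\theta^{-C},4\ep^{-44})$-elliptic in $T_0$. Part (ii) for $w$ now follows from Lemma \ref{add} and (\ref{ellreg}).

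Finally, level $0$ divides the norm of the Hessian by at most $\theta^C$, and each later level divides it by at most $p^C$. Each level counted in (\ref{t}) multiplies it by at least $p^{-C}M$. As $p^J=\theta^4$, we obtain $N_{w'}\ge\theta^{-C}M^tN_w$. This proves (i).
\end{proof}

\bigskip
\centerline{PART II}

\section{Two super-solutions with disjoint sub-level sets}

Let $v$ and $w$ be strict in $\R^3$, and let $Z$ be a closed set. A \emph{gauge} for $(v,w)$ on $Z$ consists of an open set $U$ and locally Lipschitz functions $r:U\to(0,1/10]$ and $\Theta:U\to[p,\infty)$ such that
$$\overline{B_{r(x)}(x)}\subset U\ \text{ for }x\in Z,\qquad|Dr|\le1/10,\qquad r|D\log\Theta|\le1,$$
and such that $v$ and $w$ are $(r(x),\Theta(x))$-regular at each $x\in U$. To a gauge we attach the function
$$\Phi=r^4N_vN_w\,\Theta^{-\alpha},$$
where $\alpha\ge6$ is an absolute constant that is fixed in the following proof.

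\begin{lem}\label{step}
Given a gauge on $Z$, there are strict functions $v'\ge v$ and $w'\ge w$, and a gauge for $(v',w')$ on $Z$, such that $\Phi'\ge p\,\Phi$ on $Z$. Moreover, $v'=v$ and $w'=w$ at distance more than $1/10$ from $Z$.
\end{lem}

\begin{proof}
Choose a maximal disjoint family of balls $B_{r(x_i)/20}(x_i)$ with $x_i\in Z$, and set $U_i=B_{r(x_i)/2}(x_i)$. In each doubled ball $2U_i$, the functions $r$ and $\Theta$ vary by a bounded factor. Hence each $2U_i$ meets at most $C$ others, and these balls form a locally finite family that splits into at most $C$ disjoint subfamilies. The set $U'=\bigcup U_i$ contains $\overline{B_{r(x)/10}(x)}$ for every $x\in Z$.

Take the subfamilies one after the other. In each ball $2U_i$, rescaled to $B_2$, apply Theorem \ref{reset} to $(v,w)$, and then again with the two functions exchanged. Each point is affected by at most $C$ applications. By part (ii) of that theorem, each application can be made with $\theta$ equal to an absolute power of $\Theta(x_i)$. Let $t(x)$ be the sum of the resulting functions $t$. The new functions are $(r\Theta^{-C},\Theta^C)$-regular in $U$. By parts (ii) and (iii), both are $(r\Theta^{-C},p^{C(1+t)})$-regular in $U'$. By part (i), the product of the norms of their Hessians is at least $\Theta^{-C}M^tN_vN_w$.

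It remains to produce a gain on $Z^*=\{x\in U':t(x)=0\}$. Let $\varrho=r\Theta^{-C'}$ with $C'$ large. By (\ref{slow}), for $x\in Z^*$ both functions are $(\varrho(x),p^C)$-elliptic in $B_{\varrho(x)}(x)$, and this ball lies in some $2U_i$. Cover $Z^*$ as above, with $\varrho$ in place of $r$, and apply Theorem \ref{gain} in the balls of one subfamily after another. Each application can be made with $\theta$ equal to an absolute power of $p$. By (\ref{ellreg}), the resulting functions $v'$ and $w'$ are $(\varrho p^{-C},p^C)$-regular in these balls. In particular, they are strict in $\R^3$.

Replace $t$ by $\max\{t,1\}$. We have found an absolute constant $C_1\ge1$ such that, in $U'$,
$$v'\text{ and }w'\text{ are }(r\Theta^{-C_1},p^{C_1t})\text{-regular},\qquad N_{v'}N_{w'}\ge\Theta^{-C_1}M^tN_vN_w,\qquad t\ge1.$$
Set $\alpha=5C_1+1$, and define in $U'$
$$r'=r\Theta^{-C_1},\qquad\Theta'=\left(\Theta^{C_1}\,\frac{N_{v'}N_{w'}}{N_vN_w}\right)^{1/\alpha}.$$
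Then $\Theta'\ge M^{t/\alpha}\ge p^{C_1t}$, so that $v'$ and $w'$ are $(r',\Theta')$-regular. Next,
$$|Dr'|\le(1+C_1)\Theta^{-C_1}\le1/10.$$
The logarithms of $\Theta^{C_1}$, $N_v$, $N_w$, $N_{v'}$ and $N_{w'}$ all have gradients bounded by $1/r'$. Hence $r'|D\log\Theta'|\le5/\alpha\le1$, and $(U',r',\Theta')$ is a gauge on $Z$. Finally,
$$\Phi'=r^4N_vN_w\,\Theta^{-5C_1}=\Theta\,\Phi\ge p\,\Phi.\qedhere$$
\end{proof}

\begin{thm}\label{barriers}
There are positive strict functions $v,w\in C^\infty(\R^3)$ and a point $x^*$ such that
$$v(o)<1/5,\qquad w(x^*)<1/5,\qquad\text{and}\qquad\{v\le1\}\cap\{w\le1\}=\emptyset.$$
\end{thm}

\begin{proof}
Let $|x^*|=10$, $w_0(x)=2(1+|x|^2)^{-1/2}$ and $v_0(x)=w_0(x-x^*)$. A calculation gives $\lambda_1(D^2w_0)\le-N_{w_0}/2$ and $|D^3w_0|\le CN_{w_0}$. Hence $r=1/p$ and $\Theta=p$ define a gauge for $(v_0,w_0)$ on any closed set.

Given $(v_j,w_j)$, apply Lemma \ref{step} on $Z_j=\{v_j\le1\}\cap\{w_j\le1\}$ to obtain $(v_{j+1},w_{j+1})$. Since $Z_{j+1}\subset Z_j$, the process can be continued, and $\Phi_j\ge p^j\Phi_0$ on $Z_j$.

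Let $x\in Z_j$, and let $r$ and $\Theta$ be the values of the $j$-th gauge at $x$. By (\ref{slow}), there is a unit vector $\zeta$ such that $D_{\zeta\zeta}v_j\le-N_{v_j}(x)/(4\Theta)$ in $B_{cr/\Theta}(x)$. Since $v_j>0$, a second difference in the direction $\zeta$ shows that $v_j(x)\ge cr^2\Theta^{-3}N_{v_j}(x)$. The same holds for $w_j$. As $\alpha\ge6$,
$$1\ge v_j(x)w_j(x)\ge c\,\Phi_j(x)\ge c\,p^j\Phi_0(x).$$
The function $\Phi_0$ is positive and continuous. Thus any given compact set is disjoint from $Z_j$ for large $j$, and so $v_j$ and $w_j$ are eventually independent of $j$ on every ball. Their limits $v$ and $w$ are smooth and strict, and $\max\{v,w\}>1$ everywhere. The points $o$ and $x^*$ are at distance more than $1$ from $Z_0$, so that $v(o)=w(x^*)=2/\sqrt{101}<1/5$.
\end{proof}

\section{Existence: Proofs of Theorem \ref{main} and Corollary \ref{cor}}

We use the following standard facts, see \cite[Theorems 11.4, 13.6 and 13.7]{GT}. Let $a(x,q)$ be smooth and positive definite. The Dirichlet problem for $\tr(a(x,Du)D^2u)=0$ in a ball, with smooth data $g$, has a classical solution if the solutions with data $\sigma g$, $0\le\sigma\le1$, are a priori bounded in $C^1$. Also, a local $C^1$ bound for solutions gives an interior H\"older bound for the gradient. Schauder theory then gives interior bounds for all derivatives.

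\head{Proof of Theorem \ref{main}.} It is enough to treat $n=3$. For larger $n$, we extend $u$ as a constant in the new variables and extend $A$ by an identity block. Let $v$ and $w$ be as in Theorem \ref{barriers}.

\head{Step 1:} We construct a quasilinear operator for which $v$ and $1-w$ are barriers.

For $q\in\R^3$, let $\mathcal A(q)$ be the set of positive definite matrices $A\le3I$ such that
$$A\ge\frac\kappa3(I-E)\quad\text{for some }E\ge0\text{ with }\tr E\le1\text{ and }Eq=0.$$
This set is convex and contains $I$, and $\mathcal A(-q)=\mathcal A(q)$. If $e\perp q$ is a unit eigenvector for the largest eigenvalue of $E$, then $E\le(I+e\otimes e)/2$. Hence each $A\in\mathcal A(q)$ satisfies
\begin{equation}\label{Aq}
\frac\kappa6(I-e\otimes e)\le A\le3I\quad\text{for some unit vector }e\perp q.
\end{equation}

Fix $x_0$, and let $q_0=Dv(x_0)$ and $X=D^2v(x_0)$. We claim that there is a smooth map $q\mapsto A(q)\in\mathcal A(q)$, defined near $q_0$, with $\tr(A(q_0)X)<0$.

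Suppose that $q_0\ne0$. Let $e$ and $\zeta$ attain the minimum in $F(q_0,X)<0$. Let $R_q$ be a smooth family of rotations taking $q_0/|q_0|$ to $q/|q|$, with $R_{q_0}=I$. For small $\delta>0$ we may take
$$A(q)=R_q\big[\zeta\otimes\zeta+\kappa(I-e\otimes e)\big]R_q^T+\delta I.$$

Suppose that $q_0=0$. Since $v$ is strict, $F(q,X)<0$ for all small $q$. Take $q$ to be an eigenvector for the largest eigenvalue $\lambda_3$ of $X$. We get $\lambda_1<0$ and $(1+\kappa)\lambda_1+\kappa\lambda_3<0$. If $\zeta$ is a unit eigenvector for $\lambda_1$, the constant matrix $A=2\zeta\otimes\zeta+(\kappa/3)I$ satisfies $\tr(AX)\le2\lambda_1+\kappa\lambda_3<0$. This proves the claim, which holds equally for $w$.

The sets
$$\Gamma_v=\{(x,Dv(x)):v(x)\le1\}\qquad\text{and}\qquad\Gamma_w=\{(x,-Dw(x)):w(x)\le1\}$$
are closed and disjoint in $\R^6$. We use the maps just found in small neighborhoods of their points, and the matrix $I$ on the complement of $\Gamma_v\cup\Gamma_w$. A partition of unity gives a smooth field $a(x,q)\in\mathcal A(q)$ such that
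\begin{equation}\label{super}
\tr(aD^2v)<0\ \text{ on }\Gamma_v,\qquad\tr(aD^2w)<0\ \text{ on }\Gamma_w.
\end{equation}
Moreover, for each $R$ there is an $L_R$ such that $a(x,q)=I$ if $|x|\le R$ and $|q|\ge L_R$.

\head{Step 2:} Let $g:\R^3\to[0,1]$ be smooth, with $g=0$ on $\{v\le1\}$ and $g=1$ on $\{w\le1\}$. We solve
$$\tr\big(a(x,Du_R)D^2u_R\big)=0\ \text{ in }B_R,\qquad u_R=g\ \text{ on }\partial B_R.$$
A solution $u$ with data $\sigma g$ satisfies $0\le u\le1$. Since $a$ is uniformly elliptic on $\overline{B_R}\times\R^3$, the barriers $\sigma g\pm C_R(R^2-|x|^2)$ bound $|Du|$ on $\partial B_R$. In the open set $\{|Du|>L_R\}$ the function $u$ is harmonic, so that $|Du|^2$ is subharmonic. This gives the required $C^1$ bound, and $u_R$ exists.

Suppose that $u_R-v$ has a positive maximum. At a maximum point $v<1$, so this point is not on $\partial B_R$. There $Du_R=Dv$ and $D^2u_R\le D^2v$, which contradicts (\ref{super}). The same argument applies to $1-u_R-w$. Hence
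\begin{equation}\label{between}
1-w\le u_R\le v\quad\text{in }B_R.
\end{equation}

\head{Step 3:} We let $R\to\infty$. Fix $\rho>0$ and a cut-off function $\chi\in C_c^\infty(B_\rho)$, and let $R>\rho$. If $C_\chi$ is large, the function $\chi^2|Du_R|^2+C_\chi u_R^2$ is strictly subharmonic wherever $u_R$ is harmonic and $Du_R\ne0$. Its maximum over $\overline{B_\rho}$ is therefore attained where $\chi=0$ or $|Du_R|\le L_\rho$. This bounds $Du_R$ locally, uniformly in $R$.

A subsequence of $u_R$ thus converges locally, with all derivatives, to a smooth function $u$ with $0\le u\le1$. It solves (\ref{eq}) with $A(x)=a(x,Du(x))/3$. By (\ref{Aq}), condition (\ref{E}) holds with $\kappa_0=\kappa/18$. By (\ref{between}), $u(o)<1/5$ and $u(x^*)>4/5$. \qed

\head{Proof of Corollary \ref{cor}.} Normalize the function in Theorem \ref{main} so that $\inf u=0$ and $\sup u=1$. Then $0<u<1$, by the strong maximum principle. For large $R$, the pair $u(Rx)$, $A(Rx)$ has the properties in (a).

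We prove (b). The operator $H(q,X)=\langle Xq,q\rangle+K|q|^2\lambda_1(X)$ is continuous, rotation invariant and non-decreasing in $X$. It is homogeneous of degree two in $q$ and of degree one in $X$. For a unit vector $e$,
\begin{align*}
H(e,I-s\,e\otimes e)&=1-s+K\min\{1,1-s\},\\
H(e,s\,e\otimes e-I)&=s-1+K\min\{-1,s-1\}.
\end{align*}
For $s<1$ the first quantity is positive and the second is negative. As $s\to\infty$ they tend to $-\infty$ and $+\infty$, respectively. This verifies conditions A, B and C of \cite{BM}.

Let $u$ be as in (a). Since $A$ is positive definite, $\lambda_1(D^2u)\le0$. Where $Du\ne0$, the matrix $A-\kappa_0\,\nu\otimes\nu$ is non-negative and has trace at most $n$. Hence
$$0=\tr(AD^2u)\ge\kappa_0\langle D^2u\,\nu,\nu\rangle+n\lambda_1(D^2u).$$
It follows that $H(Du,D^2u)\le0$ in $\R^n$, and the same holds for $1-u$. One of these two functions is at least $1/2$ on half of $B_1$, and we take it as $v$. \qed

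\section{The planar case: Proof of Theorem \ref{plane}}

Let $f$ be smooth, with $Df\ne0$ on a compact subset of $\overline{B_1}$. Set $b=\exp(kf)-1$ and let $t>0$. Suppose that $u-tb$ has a local minimum in the interior of this set. There $Du$ is a non-zero multiple of $Df$, and
$$0=\tr(AD^2u)\ge tk\exp(kf)\big(k\kappa_0|Df|^2-2|D^2f|\big).$$
This is impossible if $k=k(f,\kappa_0)$ is large. The same applies to $-u$. Taking $f=x_1$ and letting $t\to0$, we see that $u$ satisfies the weak maximum principle.

We may assume that $u(o)=2$. By the maximum principle, there is a path $\Gamma$ from $o$ to $\partial B_1$ on which $u\ge1$. After a rotation, it ends at $(0,1)$. Set
$$f_\pm=\tfrac14\pm x_1-20\big(x_2-\tfrac12\big)^2,\qquad E_\pm=\{x\in\overline{B_1}:f_\pm>0\}.$$
Both sets lie in the strip $1/4<x_2<3/4$. The set $E_+$ meets $\partial B_1$ only on the right, and $E_-$ only on the left.

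Let $x\in B_{1/20}((0,1/2))\setminus\Gamma$, so that $f_\pm(x)\ge1/8$. Since $\Gamma$ crosses the strip, the components of $E_+\setminus\Gamma$ and $E_-\setminus\Gamma$ that contain $x$ cannot both reach $\partial B_1$. Take one that does not. Its boundary lies in $\Gamma\cup\{f_\pm=0\}$. Comparison with $\exp(-2k)(\exp(kf_\pm)-1)$ gives $u(x)\ge c(\kappa_0)$.

Thus $u\ge c(\kappa_0)$ in a disc of radius $1/20$. A bounded number of further comparisons, on annuli and with radial $f$, extend such a bound to $B_{1/2}$. If $u$ is a bounded entire solution, we apply the result to $u(x_0+Rx)-\inf u$ and let $R\to\infty$. This gives $u(x_0)=\inf u$ for every $x_0$. \qed

\end{document}
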